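\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}
\def\D{\mathcal{D}}
\def\X{\mathcal{X}}
\def\B{\mathcal{B}}
\def\L{\mathcal{L}}
\def\c{\mathbb{C}}
\def\Fp{\overline{\mathbb{F}}_p}
\def\AO{\overline{A}}
\def\xo{\bar{x}}
\def\yo{\bar{y}}

\begin{document}
\title[Noncommutative surfaces over a finite field]
{Noncommutative surfaces over a finite field: filtrations and polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a filtered algebra over a finite field, or over $\Fp$, whose associated graded algebra is finite over its centre and has dimension two. We prove that $A$ satisfies a polynomial identity. This establishes Artin's conjecture on noncommutative surfaces over $\Fp$ for every surface that has a commutative curve, however singular, reducible or non-reduced, as a hyperplane section. The proof compares two counts of the curves on the surface. One comes from an estimate of $1$-length, the other from the action of Frobenius on filtered modules.
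\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the ring of differential operators on a smooth affine curve $X$. In \cite{BW}, Berest and Wilson study the ideals of $\D$ through their associated graded modules, which live on the surface $T^*X$. From this point of view $\D$ is a \emph{noncommutative surface}, and the basic question is what other such surfaces there are. Artin \cite{A} conjectured that, over an algebraically closed field, the function skew field of a noncommutative surface is of one of three kinds:
\begin{itemize}
\item a skew field finite over its centre;
\item the quotient skew field of an Ore extension $K[z;\sigma,\delta]$, where $K$ is the function field of a curve (this is where $\D$ belongs);
\item a Sklyanin skew field.
\end{itemize}

Over $\Fp$ the three kinds collapse into the first, because automorphisms of curves have finite order and derivations satisfy $p$-th power relations. There the conjecture therefore says that \emph{a noncommutative surface satisfies a polynomial identity} (is PI). We shall prove this for all surfaces that have a commutative curve at infinity. In this paper a filtration $A_0\subseteq A_1\subseteq\dots$ of an algebra is always exhaustive, with finite-dimensional terms, and we write $\AO:=\gr A$.

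\begin{theorem}\label{main}
Let $k$ be an algebraic extension of $\mathbb{F}_p$, and let $A$ be a filtered $k$-algebra. Suppose that $\AO$ is finitely generated, is a finite module over its centre, and has Gelfand--Kirillov dimension at most $2$. Then $A$ is PI.
\end{theorem}

In the language of projective geometry the result reads as follows.

\begin{theorem}\label{graded}
Let $T$ be a finitely generated connected graded algebra over $\Fp$, and let $g\in T$ be a regular normal homogeneous element of positive degree. Suppose that one of the following holds.\\
{\rm (i)} $T/gT$ is finite over its centre and has GK dimension at most $2$.\\
{\rm (ii)} $T/gT$ maps, with finite-dimensional kernel and cokernel, to a twisted homogeneous coordinate ring $B(Y,\L,\sigma)$, where $Y$ is any projective scheme of dimension one and $\L$ is ample.\\
{\rm (iii)} $T/gT$ is a domain of GK dimension $2$, generated in degree one.\\
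Then $T$ is PI. In particular, if $T$ is a domain, its function skew field is finite over its centre.
\end{theorem}

No regularity is assumed here. Conversely, a skew field that is finite over the function field of a surface has a model as in (i), namely the section ring of an order. So what remains of Artin's conjecture over $\Fp$ is the existence of a model with a curve on it. We do not prove that, nor do we prove the conjecture in characteristic zero. We do obtain the following statement about complex algebras, which places them among the arithmetic deformations of PI algebras.

\begin{corollary}\label{zero}
Let $A$ be a filtered $\c$-algebra such that $\AO$ is commutative, finitely generated and of dimension at most $2$. Then $A$ has a form $A_R$ over a finitely generated subring $R\subset\c$ such that $A_R/\mathfrak{m}A_R$ is PI for every maximal ideal $\mathfrak{m}$ of $R$.
\end{corollary}

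The closest earlier result is due to Bell \cite{Be}. Answering the two-dimensional case of a question of Etingof \cite{E}, he showed that in characteristic $p$ a filtered algebra is PI if $\AO$ is a \emph{commutative domain} of dimension two. His theorem allows transcendental ground fields, and ours does not. On the other hand, we allow $\AO$ to be noncommutative and to have zero divisors and nilpotents, as the hyperplane sections of noncommutative surfaces commonly do. For explicitly constructed surfaces the conclusion of Theorem~\ref{graded} was known: see \cite{ATV} for the regular algebras of dimension three, and \cite{R1}, \cite{R2} for the much larger families studied by Rains.

Our proof does not construct central elements. Let us call a prime ideal $P\subset A$ a \emph{curve} if $A/P$ has GK dimension one. Such a ring is finite over its centre, by a theorem of Small and Warfield \cite{SW}. If $k$ is algebraically closed, Tsen's theorem then shows that its quotient ring is a ring of $N\times N$ matrices over a field; we call $N$ the \emph{PI degree} of the curve. Theorem~\ref{main} comes from comparing the next two results.

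\begin{theorem}\label{few}
Let $A$ be a finitely generated prime Noetherian algebra over an algebraically closed field of any characteristic, with a filtration such that $\dim\AO_n=O(n)$. If $A$ is not PI, then the number of curves of PI degree at most $N$ is $O(\log N)$.
\end{theorem}

\begin{theorem}\label{many}
Let $A$ be as in Theorem~\ref{main}, with $k=\Fp$, and suppose that $A$ is prime of GK dimension $2$. Then there is a $\delta>0$ such that, for arbitrarily large $N$, there are at least $N^\delta$ curves of PI degree at most $N$.
\end{theorem}

Each of these rests on a tool that appears in \cite{BW}. For Theorem~\ref{few} it is the $1$-length of Smith and Stafford \cite{SS}; the statement is a relative of the Darboux--Jouanolou theorem on the invariant curves of a vector field. For Theorem~\ref{many} it is Ginzburg's notion of adjacent filtrations (\cite{BW}, Appendix~B). We take a module that meets the curve at infinity in two places, and repeatedly raise its filtration at one of them; for differential equations this is a Schlesinger transformation. We then find many modules on which an iterate of this operation agrees with Frobenius, and each of these yields a curve. Such modules are analogues of Drinfeld's shtukas \cite{Dr}. We obtain them from Hrushovski's twisted Lang--Weil estimate, in the way that Fakhruddin \cite{F} obtains periodic points of self-maps.

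Section~\ref{fewsec} proves Theorem~\ref{few}. In Section~\ref{endsec} we construct the modules just mentioned, and in Section~\ref{parsec} we show that they stay in a variety of finite type. The remaining theorems are proved in Section~\ref{proofsec}. Two facts from commutative geometry are treated in the appendices.

\subsection*{Notation.}
We write $\deg a$ for the filtration degree of $a$, and $\bar a$ for its symbol. If $K$ is an extension of $k$, then $A_K:=A\otimes_kK$. A filtration $(M_n)_{n\in\mathbb{Z}}$ of a module is \emph{good} if it is exhaustive, is zero for $n\ll0$, and $\gr M$ is finitely generated. Varieties are allowed to be reducible. For Goldie's theorem and the standard facts about PI rings we refer to \cite{MR}.

\section{Counting curves}\label{fewsec}

In this section $A$ is as in Theorem~\ref{few}, and is not PI. Let $Q$ be its simple Artinian quotient ring, and let $r$ be the length of $Q$ as a left module. Choose $\beta$ such that $\dim\AO_n\le\beta(n+1)$, and $\gamma\geq1$ such that $V:=A_\gamma$ generates $A$. We may assume that $A$ has at least one curve; then it contains an element $x$ that is transcendental over $k$.

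\begin{lemma}\label{centre}
The centre of $Q$ is $k$.
\end{lemma}
\begin{proof}
Suppose that $z=uv^{-1}$ is central and transcendental over $k$, with $u,v\in A_s$. Then $z^iv^n=u^iv^{n-i}\in A_{sn}$ for $0\le i\le n$. If $a_1,\dots,a_h\in A_n$ are independent over $k(z)$, the $h(n+1)$ elements $a_jz^iv^n$ of $A_{(s+1)n}$ are independent over $k$. Hence $h=O(n)$. Thus the finitely generated prime $k(z)$-algebra $k(z)A\subseteq Q$ has at most linear growth. It is PI by \cite{SW}, a contradiction.
\end{proof}

The \emph{$1$-length} of a module is the supremum of the lengths of chains of submodules whose successive quotients are infinite-dimensional. For $L\ge1$ and $b\in A$, consider the row
\[
w(b):=(b,\,xb,\,\dots,\,x^{L-1}b)\in A^L .
\]
Let $M(L)$ be the quotient of the left module $A^L$ by the submodule generated by all these rows.

\begin{lemma}\label{length}
There is a constant $C$ such that $M(L)$ has $1$-length at most $CL^2$ for all $L$.
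\end{lemma}
\begin{proof}
Let $W_j$ be the left $Q$-submodule of $Q^L$ generated by the $w(b)$ with $b\in V^j$. We have $w(b)c=w(bc)$, so if $W_j=W_{j+1}$, then $W_j$ is stable under right multiplication by $A$. A regular element of $A$ acts injectively, hence bijectively, on $W_j$; so $W_j$ is then a $Q$-subbimodule of $Q^L$. By Lemma~\ref{centre} it has the form $Q\otimes_kU$ with $U\subseteq k^L$. It contains $w(1)$, whose entries are independent over $k$, so $U=k^L$. Since $Q^L$ has length $rL$, we conclude that $W_{rL}=Q^L$.

Choose $u\in A$ such that $Qu$ is simple. For the same reason as above $QuA$ is a subbimodule of $Q$, so we can write $Q=\bigoplus_{i=1}^rQuc_i$ with $c_i\in A$. Clearing denominators in the resulting expression for $1$, we get a regular element $\sum a_iuc_i$, with the $a_i$ in $A_s$, say. Right multiplication by this element embeds $A_n$ in $\sum A_{n+s}uc_i$, whence
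\begin{equation}\label{unif}
\dim A_n\le r\dim(A_{n+s}u)\quad\text{for all } n .
\end{equation}

Now $Q^L$ is the sum of the modules $Quc_iw(b)$ with $b\in V^{rL}$, each of which is simple or zero. So we can choose rows $w_1,\dots,w_{rL}$ of the form $c_iw(b)$ such that $Q^L=\bigoplus_jQuw_j$. Right multiplication by each $w_j$ is injective on $Qu$. The entries of the rows $uw_j$ have degree at most $\kappa L$, with $\kappa$ independent of $L$. Let $M_n$ be the image of $(A_n)^L$ in $M(L)$. The kernel of $(A_n)^L\to M_n$ contains $\bigoplus_jA_{n-\kappa L}uw_j$, so \eqref{unif} gives
\[
\dim M_n\le L\,(\dim A_n-\dim A_{n-\kappa L-s})\le\beta L(\kappa L+s)(n+1).
\]

On the other hand, since $A$ is Noetherian, an infinite-dimensional subquotient of $M(L)$ contains an element $v$ that generates an infinite-dimensional submodule. The spaces $V^jv$ then increase strictly. Thus a chain with $l$ such quotients gives $\dim M_{n_0+\gamma j}\ge lj$ for some $n_0$ and all $j$. It follows that $l\le\gamma\beta L(\kappa L+s)$.
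\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
Let $P_1,\dots,P_h$ be distinct curves whose PI degrees satisfy $L/4<N_i\le L/2$. No one of them contains another, so the quotient ring of $A/\bigcap P_i$ is $S=\prod S_i$, where $S_i$ is the ring of $N_i\times N_i$ matrices over a field $K_i$.

Let $\chi\in K_i[Z]$ be the characteristic polynomial of $x$ in $S_i$. The coefficients of the polynomials $Z^j\chi(Z)$, $0\le j<L-N_i$, form $L-N_i$ independent columns $c\in K_i^L$. Each satisfies $w(b)c=0$ in $S_i$ for all $b$. Hence $S_i\otimes_AM(L)$ maps onto $S_i^{L-N_i}$, and has length at least $(L-N_i)N_i\ge L^2/8$.

Take a composition series of $S\otimes_AM(L)$ and pull it back to $M(L)$. Each quotient of the resulting chain is a nonzero $A$-submodule of a simple $S_i$-module. Such a submodule is faithful over $A/P_i$, hence infinite-dimensional. Lemma~\ref{length} now gives $hL^2/8\le CL^2$, that is, $h\le8C$. Letting $L$ run through the powers of $2$, we get the theorem.
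\end{proof}

\section{Modules with two ends}\label{endsec}

In this section and the next, $A$ is as in Theorem~\ref{many}, and modules are right modules. By Noether normalization there are $x,y\in A$ of the same degree $m\geq1$ such that $\xo,\yo$ are central, and $\AO$ is a finite module of positive rank over the polynomial ring $k[\xo,\yo]$. In particular, $A$ is Noetherian and $\dim\AO_n=O(n)$.

Let $M$ be a finitely generated $A_K$-module with a good filtration. We denote by $\Supp M\subseteq\mathbb{A}^2$ the support of $\gr M$ over $K[\xo,\yo]$, and by $\mu(M)$ its rank. Any two good filtrations are contained in shifts of each other, so neither invariant depends on the filtration. In a short exact sequence the ranks add, and the support of the middle term is the union of the other two. The support is a cone. The module $M$ is finite-dimensional if and only if its support is at most the origin, and it has at most linear growth if and only if $\mu(M)=0$. We write $\ell_t$ for the line $\xo=t\yo$.

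\subsection*{Raising a filtration}
Let $K\supseteq k$ be algebraically closed, and let $t\in K$. By a \emph{$t$-module} we mean an $A_K$-module $F$ with a good filtration such that
\[
\gr F\ \text{is free over}\ K[\yo]\qquad\text{and}\qquad\Supp F=\ell_t\cup\ell_{t+1}.
\]
The rank $\rho$ of $\gr F$ over $K[\yo]$ is then finite, and the characteristic polynomial of $\xo$ on $\gr F$ is
\begin{equation}\label{char}
(Z-t\yo)^{\rho_1}(Z-(t+1)\yo)^{\rho-\rho_1},\qquad 0<\rho_1<\rho .
\end{equation}
Set $z:=x-ty$, and define a new filtration on $F$ by
\begin{equation}\label{plus}
F^+_n:=\{v\in F_{n+1}\,:\,vz^\rho\in F_{n+\rho m}\}.
\end{equation}
We have $F_n\subseteq F^+_n\subseteq F_{n+1}$, so up to a shift the two filtrations are adjacent. The operation commutes with shifts and with isomorphisms. We write $F^{(j)}$ for its $j$-th iterate, which makes sense by part (i) of the next lemma.

\begin{lemma}\label{raise}
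{\rm (i)} $F^+$ is a $t$-module with the same polynomial \eqref{char}. If $\gr F$ is generated over $K[\yo]$ in degrees $\le d$, so is $\gr F^+$.\\
{\rm (ii)} If $j\ge1$, the filtration $F^{(j)}$ is not a shift of the filtration $F$.
\end{lemma}
\begin{proof}
Let $E\subset\gr F$ be the kernel of $\bar z^\rho$; it is also the kernel of every higher power of $\bar z$. It is a nonzero $\AO_K$-submodule, since $\bar z$ is central, and $F^+_n$ is the inverse image of $E_{n+1}$. Thus $F^+$ is a filtered module, and there is an exact sequence
\[
0\to(\gr F)/E\to\gr F^+\to E(1)\to0 .
\]
The module $(\gr F)/E$ has no $\yo$-torsion, so it is free, and $E$ is a graded direct summand of $\gr F$ over $K[\yo]$. This gives (i).

Suppose that $F^{(j)}_n=F_{n+c}$ for all $n$. Since $F^{(j)}_n\supseteq F_n^+$ and $E\ne0$, we have $c\ge1$. Iterating \eqref{plus} gives $F^{(j)}_nz^{\rho j}\subseteq F_{n+\rho jm}$. Hence $F_{n+1}z^{\rho j}\subseteq F_{n+\rho jm}$, that is, $\bar z^{\rho j}$ kills $\gr F$. This is impossible, because $\ell_{t+1}\subseteq\Supp F$.
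\end{proof}

\subsection*{A generic example}
We call an infinite-dimensional module \emph{critical} if all its nonzero submodules have finite codimension. The next proposition is a kind of Bertini theorem.

\begin{proposition}\label{exist}
Let $t$ and $\lambda$ be indeterminates, and let $K$ be the algebraic closure of $k(t,\lambda)$. Then there is a critical $t$-module over $K$.
\end{proposition}
\begin{proof}
Put $K_0=k(t)$, $K_1=k(t,\lambda)$ and $A'=A_{K_0}$. The ring $A'$ is prime and Noetherian, so it embeds in a finite direct sum of copies of any nonzero right ideal $J$. Hence $\mu(J)>0$. Let
\[
a:=(x-ty)(x-(t+1)y)\in A' .
\]
The associated primes of $\gr A'$ over $K_0[\xo,\yo]$ are homogeneous and defined over $k$. So $\bar a$ lies in none of them, except perhaps the irrelevant one, and it acts injectively on $\gr A'$ in large degrees. It follows that for any nonzero polynomial $f$ the right annihilator of $f(a)$ is finite-dimensional, and therefore zero.

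Among the nonzero right ideals $J\subseteq A'$ with $aJ\subseteq J$, choose one with $\mu(J)$ minimal. Give it the induced filtration, and set
\[
G:=J_{K_1}/(a-\lambda)J_{K_1}.
\]
In large degrees $\gr G$ agrees with $(\gr J/\bar a\gr J)\otimes K_1$. Since $\mu(J)>0$, we get $\Supp G=\ell_t\cup\ell_{t+1}$.

We claim that $G$ is critical over $K_1$. Note that $G=K_1\otimes_{K_0[\lambda]}J$, where $\lambda$ acts on $J$ as left multiplication by $a$; and $J$ embeds in $G$. A nonzero submodule $G'\subseteq G$ meets $J$ in a nonzero right ideal $J'$ with $aJ'\subseteq J'$. By minimality $\mu(J/J')=0$, so $J/J'$ has at most linear growth. Suppose that $G/G'$ were infinite-dimensional. Then for some $\epsilon>0$ and all large $n$, the space $J_n$ would contain $\epsilon n$ elements that are independent over $K_1$ modulo $G'$. Multiplying them by $1,a,\dots,a^n$, we would get $\epsilon n^2$ elements of $J_{(2m+1)n}$ that are independent over $K_0$ modulo $J'$. This contradiction proves the claim.

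Next, every nonzero submodule of $G_K$ has support $\ell_t\cup\ell_{t+1}$. Indeed, it comes from a submodule $H$ of $G_{K_2}$, for some finite extension $K_2$ of $K_1$. As an $A_{K_1}$-module, $G_{K_2}$ is a direct sum of copies of $G$, so $H$ maps onto a submodule of finite codimension in $G$. Thus neither $\xo-t\yo$ nor $\xo-(t+1)\yo$ is nilpotent on $\gr H$.

The module $G_K$ is finitely generated over $K[y]$. Let $F$ be a nonzero submodule of minimal rank over $K[y]$. Then $F$ is critical, with the required support.

It remains to choose the filtration. Start from any good one $(F'_n)$. There is an $n_0$ such that $\yo$ acts injectively on its associated graded module in degrees $\ge n_0$. Set
\[
F_n:=\{v\in F\,:\,vA_j\subseteq F'_{n+j}\ \text{for all large } j\}.
\]
This is a filtration of the module $F$, and acting by powers of $y$ shows that $F_n=F'_n$ for $n\ge n_0$. The intersection of the $F_n$ is a finite-dimensional submodule, hence is zero. So $F_n=0$ for $n\ll0$, and the filtration is good.

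Suppose that $v\in F_n$ and $vy\in F_{n+m-1}$. For $b\in A_j$ with $j$ large we have $vb\in F'_{n+j}$ and
\[
(vb)y=(vy)b+v[b,y]\in F'_{n+j+m-1},
\]
so $vb\in F'_{n+j-1}$. Thus $v\in F_{n-1}$. This shows that $\gr F$ has no $\yo$-torsion, so it is free over $K[\yo]$.
\end{proof}

\section{A parameter space}\label{parsec}

Fix a finite set $\B\subset A$ that contains $x$, and whose symbols generate $\AO$ over $k[\xo,\yo]$. Let $\gamma$ be the largest degree of an element of $\B$.

\begin{lemma}\label{span}
Let $R$ be a commutative $k$-algebra, let $v_1,\dots,v_h$ be elements of an $(A\otimes R)$-module, and let $d_1,\dots,d_h$ be integers. Let $N_n$ be the $R$-span of the elements $v_iy^j$ with $d_i+jm\le n$. Suppose that $v_ib\in N_{d_i+\deg b}$ for all $i$ and all $b\in\B$. Then $N_nA_s\subseteq N_{n+s}$ for all $n$ and $s$.
\end{lemma}
\begin{proof}
It is enough to show that $v_ia\in N_D$ whenever $d_i+\deg a\le D$. We use induction on $D$, starting below all the $d_i$. The inductive hypothesis allows us to change $a$ by terms of lower degree. So we may assume that $a=x^sby^j$, with $b\in\B$ and $d_i+(s+j)m+\deg b=D$.

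If $j>0$, then $v_ix^sby^{j-1}\in N_{D-m}$, and we are done. For $j=0$ we use a second induction on $s$, the case $s=0$ being the hypothesis of the lemma. If $s>0$, write $v_ix$ as a combination of elements $v_ly^e$ with $d_l+em\le d_i+m$. Modulo $N_{D-1}$, the element $v_ia$ is then a combination of the $v_lx^{s-1}by^e$, because $\yo$ is central. The terms with $e>0$ have just been treated, and those with $e=0$ are covered by the induction on $s$.
\end{proof}

Let $F$ be a $t$-module. Lift a homogeneous basis of $\gr F$ to elements $v_1,\dots,v_\rho$, of degrees $d_1\le\dots\le d_\rho$. The $v_iy^j$ with $d_i+jm\le n$ form a basis of $F_n$, so there are relations
\begin{equation}\label{rel}
v_ib=\sum_{d_l+jm\,\le\,d_i+\deg b}c_{ib}^{lj}\;v_ly^j\qquad(b\in\B).
\end{equation}

\begin{lemma}\label{gaps}
If $F$ is critical, then $d_\rho-d_1\le\rho\gamma$.
\end{lemma}
\begin{proof}
Suppose that $d_{h+1}>d_h+\gamma$ for some $h<\rho$. Then $v_1,\dots,v_h$ satisfy the hypothesis of Lemma~\ref{span}. So their span over $K[y]$ is a nonzero submodule of infinite codimension, which is impossible.
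\end{proof}

Now fix $\rho$ and $\rho_1$, and integers $0=d_1\le\dots\le d_\rho\le\rho\gamma$. Let $R$ be the polynomial ring over $k$ in $t$ and the $c_{ib}^{lj}$. Let $N$ be the $(A\otimes R)$-module with generators $v_i$ and relations \eqref{rel}. By Lemma~\ref{span}, the natural map $R[y]^\rho\to N$ is surjective. A specialization of $N$ is free over $K[y]$ on the $v_i$ exactly when all the coefficients of the elements of the kernel vanish; this is a closed condition. When it holds, the spaces $N_n$ give a good filtration, and we can impose the further closed condition that $\xo$ should have the characteristic polynomial \eqref{char}.

Let $\X$ be the disjoint union, over the finitely many choices of $(d_i)$, of the affine $k$-varieties so defined. Each point $\xi\in\X(K)$ gives a $t(\xi)$-module $F_\xi$, whose filtration starts in degree $0$. Conversely, by Lemmas~\ref{span} and~\ref{gaps}, \emph{every critical $t$-module with the invariants $\rho,\rho_1$ is isomorphic, up to a shift, to some $F_\xi$}.

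We write $\xi\to\xi'$ if $t(\xi)=t(\xi')$ and, for some integer $c$, there is an isomorphism of $A_K$-modules $F_{\xi'}\to F_\xi$ that carries $(F_{\xi'})_n$ onto $(F_\xi)^+_{n+c}$ for all $n$. Here $c$ is the degree in which $F_\xi^+$ starts, so it is $0$ or $-1$.

\begin{lemma}\label{constr}
The relation $\xi\to\xi'$ is given by a constructible subset of $\X\times\X$, defined over $k$ and independent of $K$.
\end{lemma}
\begin{proof}
Such an isomorphism amounts to a choice of elements $w_i\in(F_\xi)^+_{d'_i+c}$ that satisfy the relations \eqref{rel} belonging to $\xi'$, and whose symbols generate $\gr F_\xi^+$ over $K[\yo]$. By Lemma~\ref{raise}(i), the last condition needs to be checked only in degrees $\le\rho\gamma$. So all these conditions, together with the definition \eqref{plus}, involve only spaces $(F_\xi)_n$ with $n$ bounded. On such a space any fixed element of $A$ acts by a matrix whose entries are regular functions of $\xi$. Thus the relation is defined by a first-order formula with coefficients in $k$, and Chevalley's theorem applies.
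\end{proof}

\section{Proofs of the main results}\label{proofsec}

By a \emph{closed chain} of length $j\ge1$ we mean a sequence $\xi_0\to\xi_1\to\dots\to\xi_j=\xi_0$ in $\X(k)$. The function $t$ is constant along such a chain.

\begin{proposition}\label{curve}
Suppose there is a closed chain of length $j$ on which $t$ takes the value $\tau$. Then $A$ has a curve $P$ of PI degree at most $\rho j$ such that $\Supp(A/P)\subseteq\ell_\tau\cup\ell_{\tau+1}$.
\end{proposition}
\begin{proof}
Let $F=F_{\xi_0}$. Composing the isomorphisms along the chain, we get an automorphism $\theta$ of the $A$-module $F$, and an integer $c\le0$, such that
\[
\theta(F_n)=F^{(j)}_{n+c}\subseteq F_{n+j}\quad\text{for all } n .
\]
It follows that $\theta^s(F_n)=F^{(sj)}_{n+sc}$. By Lemma~\ref{raise}(ii), $\theta$ has infinite order. An automorphism that is algebraic over $k=\Fp$ generates a finite ring, and so has finite order. Hence $\theta$ is transcendental over $k$.

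Since $F$ is finitely generated over $A$, it is not a torsion module over $k[\theta]$. So its quotient $F'$ by the $k[\theta]$-torsion is an infinite-dimensional $A$-module. If $h$ elements of $F_n$ are independent over $k[\theta]$, then
\[
h(s+1)\le\dim F_{n+sj}\le\rho(n+sj+1)\quad\text{for all } s .
\]
Thus the dimension $h$ of $F'\otimes_{k[\theta]}k(\theta)$ is at most $\rho j$.

Let $I$ be the annihilator of $F'$. The ring $A/I$ is infinite-dimensional, and it satisfies the identities of $h\times h$ matrices. Acting on a $k(\theta)$-basis chosen in $F'$ embeds $A/I$ in $(F')^h$, so $\Supp(A/I)\subseteq\ell_\tau\cup\ell_{\tau+1}$. Since $A$ is Noetherian, some minimal prime $P$ over $I$ has infinite codimension. The ring $A/P$ has linear growth, so $P$ is the required curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Let $F$ be the critical module of Proposition~\ref{exist}, and construct $\X$ using its invariants $\rho$ and $\rho_1$. The filtered modules $F^{(j)}$ all have the same underlying critical module, and by Lemma~\ref{raise}(i) they have the same invariants. Hence they give an infinite chain $\xi_0\to\xi_1\to\cdots$ in $\X(K)$, on which $t$ is transcendental over $k$.

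By Lemma~\ref{constr} we can apply Proposition~\ref{frob} of Appendix~A. It gives constants $\epsilon,C>0$ and infinitely many $q$ such that at least $\epsilon q$ values $\tau\in k$ carry a closed chain of length at most $q^C$. For each of these values Proposition~\ref{curve} gives a curve of PI degree at most $\rho q^C$. The support of a curve contains a line, so one curve arises from at most two values of $\tau$. We thus have at least $\epsilon q/2$ curves, and the theorem holds with any $\delta<1/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Extending scalars, we may assume that $k=\Fp$. The ring $A$ is Noetherian, so a finite intersection of its prime ideals is nilpotent. The hypotheses pass to quotients, so it is enough to treat the case where $A$ is prime. If its GK dimension is at most $1$, then $A$ is PI by \cite{SW}. Otherwise the dimension is $2$, and Theorems~\ref{few} and~\ref{many} contradict each other unless $A$ is PI.
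\end{proof}

\begin{proof}[Proof of Theorem~\ref{graded}]
By the theorem of Artin and Stafford \cite{AS}, a graded domain of GK dimension $2$ generated in degree one has finite codimension in a twisted homogeneous coordinate ring of a projective curve. So (iii) implies (ii), and Appendix~B shows that (ii) implies (i). We therefore assume (i).

Suppose first that $g$ is central. Filter $A:=T/(g-1)T$ by the images of the spaces $T_{\le n}$. Then $\AO$ is a quotient of $T/gT$, so $A$ is PI by Theorem~\ref{main}. Since $g$ is regular, each $T_n$ embeds in $A$. Hence $T$ embeds in the polynomial ring over $A$, and is PI.

In general, define a graded automorphism $\varphi$ of $T$ by $wg=g\varphi(w)$. It has finite order $r$, since it is determined by a matrix over a finite field; so $g^r$ is central. Choose homogeneous $x,y\in T$ whose images are $\varphi$-invariant central elements over which $T/gT$ is finite. We have $[x,T]\subseteq gT$ and $[x,g]=g(\varphi(x)-x)\in g^2T$, so $\ad x$ maps $g^iT$ into $g^{i+1}T$. Take a power $q\ge r$ of $p$. As $\ad(x^q)=(\ad x)^q$, the element $x^q$ is central modulo $g^r$, and the same is true of $y^q$. The ring $T/g^rT$ is finite over $k[x^q,y^q]$, so the first case applies to $g^r$.

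The last assertion follows from Kaplansky's theorem that a PI skew field is finite over its centre.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zero}]
Choose generators $a_i$ of $A$ whose symbols generate $\AO$. Include among them elements $x,y$ of positive degree such that $\AO$ is finite over $\c[\xo,\yo]$. Weight the words in the $a_i$ by the degrees of these generators. The algebra $A$ is finitely presented, and we may include the following among its relations: those expressing each $[a_i,a_j]$ by words of lower weight, and lifts of monic homogeneous equations for the $\bar a_i$ over $\c[\xo,\yo]$. Let $R$ be the ring generated by all the coefficients, and let $A_R$ be the $R$-algebra with this presentation. Each field $R/\mathfrak{m}$ is finite. For the weight filtration, $\gr(A_R/\mathfrak{m}A_R)$ is commutative and finite over the subalgebra generated by $\xo$ and $\yo$. So Theorem~\ref{main} applies.
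\end{proof}

\appendix
\section{Closed chains of a constructible relation}

We use the following theorem of Hrushovski \cite{H}; a geometric proof is published in \cite{SV}. Let $X$ be an irreducible variety of dimension $d$ over $\Fp$. Let $Y\subseteq X\times X$ be an irreducible locally closed subvariety whose two projections are dominant and quasi-finite. Suppose that $X$ and $Y$ are defined over $\mathbb{F}_{q_0}$, and for a power $q$ of $q_0$ let
\[
\Sigma_q:=\{\xi\in X(\Fp)\,:\,(\xi,\Fr_q\xi)\in Y\}.
\]
Then there is an $\alpha>0$ such that, as $q\to\infty$,
\begin{equation}\label{LW}
\#\Sigma_q=\alpha q^d+O(q^{d-1/2}).
\end{equation}

\begin{proposition}\label{frob}
Let $\X$ be an affine variety over $k=\Fp$, with a regular function $t$. Let $\xi\to\xi'$ be a constructible relation on $\X$ that preserves $t$. Suppose that over some algebraically closed field $K\supset k$ there is an infinite chain $\xi_0\to\xi_1\to\cdots$ on which $t$ is transcendental over $k$. Then there are $\epsilon,C>0$ such that, for infinitely many $q$, at least $\epsilon q$ values of $t$ carry a closed chain in $\X(k)$ of length at most $q^C$.
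\end{proposition}
\begin{proof}
Call a set of natural numbers \emph{large} if it has positive upper density. Let $X$ be minimal among the closed $k$-subvarieties of $\X$ that contain $\xi_i$ for a large set of $i$. Then $X$ is irreducible, and $t$ is not constant on it, so $d:=\dim X\geq1$. By the pigeonhole principle there is an $l\ge1$ such that $\xi_i$ and $\xi_{i+l}$ both lie in $X$ for a large set of $i$.

The pairs in $X\times X$ that are joined by a chain of length $l$ form a constructible set. Divide it into finitely many irreducible locally closed pieces. One piece $Y$ contains $(\xi_i,\xi_{i+l})$ for a large set of $i$. By the minimality of $X$, both projections $Y\to X$ are dominant.

If $\dim Y>d$, a general hyperplane section of $Y$ is irreducible, by Bertini's theorem. It still dominates $X$ under both projections, because it cuts a general fibre of each in a nonempty set of dimension one less. So we may assume that $\dim Y=d$. After shrinking $Y$, we may also assume that both projections are quasi-finite.

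The varieties $X$ and $Y$ are defined over some finite field, so \eqref{LW} applies. The map $\Fr_q$ permutes the finite set $\Sigma_q$, and each $\xi\in\Sigma_q$ is joined to $\Fr_q\xi$ by a chain of length $l$. Thus every point of $\Sigma_q$ lies on a closed chain of length at most $l\cdot\#\Sigma_q=O(q^d)$.

Finally, for $\tau\in k$ the locus $t=\tau$ in the closure of $Y$ has dimension at most $d-1$, and degree bounded independently of $\tau$. The points of $\Sigma_q$ with $t=\tau$ give isolated solutions, on this locus, of the equations $\xi'=\Fr_q\xi$, which have degree $q$. By B\'ezout's inequality there are $O(q^{d-1})$ of them, uniformly in $\tau$. Comparing with \eqref{LW}, we see that $t$ takes at least $\epsilon q$ values on $\Sigma_q$.
\end{proof}

\section{Twisted coordinate rings over $\Fp$}

Let $Y$ be a projective scheme of dimension one over $\Fp$, with an automorphism $\sigma$ and an ample line bundle $\L$. Put $\L_n:=\L\otimes\sigma^*\L\otimes\dots\otimes(\sigma^{n-1})^*\L$. The twisted homogeneous coordinate ring of \cite{AV} is $B=\bigoplus_nH^0(Y,\L_n)$, with the product $u\cdot v=u\otimes(\sigma^n)^*v$ for $u\in B_n$. The following fact is well known.

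\begin{lemma}
The ring $B$ is finite over a finitely generated central graded subalgebra of dimension $2$. So is any graded algebra that maps to $B$ with finite-dimensional kernel and cokernel.
\end{lemma}
\begin{proof}
The $\Fp$-points of a group scheme of finite type have finite order. Some power of $\sigma$ fixes every component of $Y$, and hence preserves the numerical class of $\L$. Numerically trivial line bundles on $Y$ are torsion, so this power of $\sigma$ preserves a power of $\L$. The automorphisms that preserve a given ample bundle form a group of finite type. Therefore $\sigma^n=1$ for some $n\geq1$.

The Veronese ring $B^{(n)}$ is then the commutative section ring of the ample bundle $\L_n$, and $B$ is a finite module over it. Cyclic permutation of the factors of $\L_n$ gives an action of $\mathbb{Z}/n$ on $B^{(n)}$. The invariants are central in $B$, and $B^{(n)}$ is finite over them. For the last assertion, lift a homogeneous system of parameters of large degree from the ring of invariants. The lifts are central, since their commutators lie in the kernel and have large degree.
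\end{proof}

\begin{thebibliography}{ATV}

\bibitem[A]{A} M. Artin, \emph{Some problems on three-dimensional graded domains}, in: Representation Theory and Algebraic Geometry, London Math. Soc. Lecture Note Ser. \textbf{238} (1997), 1--19.

\bibitem[AS]{AS} M. Artin and J. T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem[ATV]{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[AV]{AV} M. Artin and M. Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.

\bibitem[Be]{Be} J. P. Bell, \emph{Filtered deformations of commutative algebras of Krull dimension two}, Math. Z. \textbf{303} (2023).

\bibitem[BW]{BW} Yu. Berest and G. Wilson, \emph{Differential operators on an affine curve: ideal classes and Picard groups}, Q. J. Math. \textbf{62} (2011); arXiv:0810.0223.

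\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Varieties of modules of $F$-sheaves}, Funct. Anal. Appl. \textbf{21} (1987), 107--122.

\bibitem[E]{E} P. Etingof, \emph{A PI degree theorem for quantum deformations}, J. Algebra \textbf{466} (2016), 308--313.

\bibitem[F]{F} N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem[H]{H} E. Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Amer. Math. Soc., 2001.

\bibitem[R1]{R1} E. M. Rains, \emph{The birational geometry of noncommutative surfaces}, preprint (2019).

\bibitem[R2]{R2} E. M. Rains, \emph{Filtered deformations of elliptic algebras}, preprint (2021).

\bibitem[SV]{SV} K. V. Shuddhodan and Y. Varshavsky, \emph{The Hrushovski--Lang--Weil estimates}, Algebr. Geom. \textbf{9} (2022), 651--687.

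\bibitem[SW]{SW} L. W. Small and R. B. Warfield, \emph{Prime affine algebras of Gelfand--Kirillov dimension one}, J. Algebra \textbf{91} (1984), 386--389.

\bibitem[SS]{SS} S. P. Smith and J. T. Stafford, \emph{Differential operators on an affine curve}, Proc. London Math. Soc. \textbf{56} (1988), 229--259.

\end{thebibliography}
\end{document}
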